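\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{asm}{Assumption}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{clm}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Social Learning with Selfish Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational agents who act in sequence can herd on a wrong action forever. Schoenebeck, Su and Subramanian showed that, in the binary model, a designer can prevent this by scripting one yes/no question per agent, provided questions are free and indifferent agents follow the script. We show that an arbitrarily small perturbation of payoffs makes the designer unnecessary. Let each agent choose her own question, and give her a small random side bet that nobody else observes. Then \emph{every} equilibrium achieves asymptotic learning. This holds for every state space, signal structure and finite set of actions, and on every network with expanding observations. Questions may be costly, as long as costs can be arbitrarily small. With finitely many states, free questions and bets with a positive density, the loss after a chain of $d$ agents is at most $e^{-\Omega(\sqrt{\log d})}$, and this is sharp. The perturbation is essential. Without it, a designer facing $m$ actions can always succeed using questions with $m+1$ possible answers, but there are environments in which no equilibrium with $m$ answers learns.
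\end{abstract}

\section{Introduction}

A person facing a decision can consult her own evidence, watch what others have done, and talk to someone who decided earlier. The classical theory of social learning covers the first two sources. Its central finding, due to Banerjee \cite{Banerjee} and to Bikhchandani, Hirshleifer and Welch (BHW) \cite{BHW}, is that they are not enough. Once the record of actions outweighs a private signal, actions stop revealing signals, and an early mistake can last forever.

Schoenebeck, Su and Subramanian \cite{SSS} added the third source in a minimal form. In the BHW model, they let each agent ask her predecessor one yes/no question, and they constructed a \emph{question guidebook} under which society learns. Almost all agents in that construction gain nothing from their questions. They ask because a designer tells them what to ask, asking is free, and they are assumed willing to help. The result concerns one equilibrium, one network, two states and binary signals. General signals and multiple states were left open.

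\medskip
\noindent\textbf{Problem Statement:} We want to know whether minimal conversation ends herding when nobody organizes it. We ask three questions. 1) \textit{Does society learn when each agent asks whatever serves her best, or stays silent?} 2) \textit{For which signals, payoffs and networks does it learn, and how fast?} 3) \textit{How far does the guidebook approach extend beyond the binary model?}

Known routes to learning with a finite set of actions fall mainly under three themes. Appendix~\ref{app:related} gives further references.

\noindent\textbf{\textit{Theme 1:}} Signals are strong. With two states, unbounded likelihood ratios give learning when the history is public \cite{SS}, and more generally on every network with expanding observations \cite{ADLO}. Kartik, Lee, Liu and Rappoport \cite{KLLR} extend this to many states under a joint condition on signals and payoffs called excludability. Bounded signals violate it for all nontrivial preferences.

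\noindent\textbf{\textit{Theme 2:}} Some agents keep revealing their signals, because they see little of the history \cite{ADLO,PRSS} or because large taste shocks keep their actions responsive \cite{GPR}. These routes depend on the network. In sparse networks, diverse tastes harm learning \cite{LS}.

\noindent\textbf{\textit{Theme 3:}} Communication is engineered. Cover \cite{Cover} showed that a finite memory suffices to test two hypotheses, by waiting for longer and longer runs of signals. The schemes of \cite{DOT,SSS} are of this kind. Drakopoulos, Ozdaglar and Tsitsiklis \cite{DOT} also asked whether such a scheme can arise from incentives. In their model it cannot, even when agents care about their successors.

\medskip
\noindent\textbf{Main Contributions:} We give each agent a small private stake in the state: besides her action, she accepts or declines a randomly drawn bet. The bets may be arbitrarily small and arbitrarily rare, provided that they point in all directions. They are unobserved and do not affect the payoff of any action, so without questions they would change nothing.

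\noindent 1) With one self-chosen yes/no question per agent, every equilibrium learns (Theorem~\ref{thm:main}). We place no condition on the states, the signals or the bounded payoff function. The network only needs expanding observations, which is also necessary (Corollary~\ref{cor:net}). There is no designer and no altruism, and every agent may find it costly to ask.

\noindent 2) The convergence is uniform over networks and equilibria. With finitely many states, free questions and bets with a positive density, the worst-case loss after a chain of $d$ agents is $e^{-\Theta(\sqrt{\log d})}$ (Theorem~\ref{thm:speed}).

\noindent 3) In the unperturbed model of \cite{SSS} with $m$ actions, the smallest number of possible answers that lets a designer succeed in every environment is exactly $m+1$ (Theorem~\ref{thm:zero}). In particular, the one-bit theorem of \cite{SSS} fails once both multiple states and general signals are allowed.

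Together, 1) and 3) give an environment with two actions and one-bit questions in which \emph{no} equilibrium learns without side bets, while \emph{every} equilibrium learns with arbitrarily small ones. The proof of 1) never computes an equilibrium. It uses a revealed-preference inequality that relates what an agent knows to what her friend knew.

\section{Problem Formulation}

\noindent\textbf{Environment.} The state $\theta$ has prior $\mu$ on a standard Borel space $\Theta$. Agents $n=1,2,\dots$ move in order. Agent $n$ receives a signal $s_n$ in a standard Borel space $S$. Given $\theta$, the signals are independent with law $F_\theta$. She chooses an action $X_n$ from a set of $m<\infty$ actions, and action $x$ pays $u_x(\theta)\in[0,1]$. All functions, partitions and kernels are measurable. We write $\PP_\theta$ and $\E_\theta$ for probability and expectation given $\theta$. Let
\[
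V_k=\E\max_x\E[u_x(\theta)\mid s_1,\dots,s_k],\qquad V^*=\E\max_x\E[u_x(\theta)\mid s_1,s_2,\dots].
\]
The signals \emph{identify the state} if the laws $F_\theta$ are distinct. In that case $V^*=\E\max_xu_x(\theta)$. The \emph{BHW environment} has two equally likely states $A,B$, payoff $1$ for naming the state and $0$ otherwise, and a signal that equals the state with probability $p\in(1/2,1)$.

\medskip
\noindent\textbf{Network.} Agent $n$ observes the actions of a set $\cB_n\subseteq\{1,\dots,n-1\}$ and may question one \emph{friend} $f_n\in\cB_n\cup\{0\}$. Agent $0$ is a dummy who knows nothing and whose action $X_0$ is a fixed optimal action under the prior. As in \cite{ADLO,KLLR}, the pairs $(\cB_n,f_n)$ may be random. They are independent across $n$, their laws are common knowledge, and each agent sees her own pair.

The network is \emph{expanding} if $f_n\to\infty$ in probability. When $f_n=\max(\cB_n\cup\{0\})$, this is the expanding observations condition of \cite{ADLO}. The \emph{chain} of agent $n$ is $N_0=n$, $N_{j+1}=f_{N_j}$, with $f_0=0$. Her \emph{depth} is $d_n=\min\{j:N_j=0\}$. The history is \emph{public} if $\cB_n=\{1,\dots,n-1\}$ for all $n$. The \emph{telephone-game network} of \cite{SSS} has a public history and $f_n=n-1$.

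\medskip
\noindent\textbf{Side Bets and Questions.} Agent $n$ has a private type $t_n$, drawn i.i.d.\ from a law $\rho$ on a standard Borel space. The types, the network, and the state together with the signals are mutually independent. The type determines an integrable \emph{bet} $h_n(\theta)=h(t_n,\theta)$ and an integrable \emph{cost} $c_n=c(t_n)\ge0$. It also contains any private randomization. The agent first observes
\[
J_n=\big(s_n,\,t_n,\,\cB_n,\,f_n,\,(X_j)_{j\in\cB_n}\big).
\]
Based on $J_n$, she decides whether to ask a question and which one. A question is a yes/no function of her friend's information $I_{f_n}$, so the answer has the form $R_n=Q_n(J_n,I_{f_n})\in\{0,1\}$. We set $R_n=0$ if she does not ask. Following \cite{SSS}, the friend answers truthfully, having no remaining interest in the game. Agent $n$ now has information $I_n=(J_n,R_n)$. She chooses $X_n$, privately chooses $Y_n\in\{0,1\}$, and receives
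\[
\Pi_n=u_{X_n}(\theta)+Y_nh_n(\theta)-c_n\one\{n\text{ asks}\}.
\]

\begin{dfn}
An \textbf{equilibrium} is a strategy profile in which each agent maximizes $\E\Pi_n$ given her predecessors' strategies. Put $W_n=\E u_{X_n}(\theta)$. The equilibrium achieves \textbf{asymptotic learning}, or \textbf{learns}, if $W_n\to V^*$.
\end{dfn}

Equilibria exist (Appendix~\ref{app:exist}). In the BHW environment, learning means $\PP(X_n=\theta)\to1$. Our only requirement on types is that small bets in all directions, together with small costs, are possible. Let $\|\cdot\|$ be the norm of $L^1(\mu)$.

\begin{asm}\label{a1}
There is $\eta\in(0,1]$ such that $\PP(\|h_n-\varphi\|\le\delta,\ c_n\le\delta)>0$ for every $\varphi:\Theta\to[-\eta,\eta]$ and every $\delta>0$.
\end{asm}

For finite $\Theta$, one example is a Gaussian bet with covariance $\sigma^2I$, for any $\sigma>0$, and an independent cost uniform on $(0,1)$. For general $\Theta$, the space $L^1(\mu)$ is separable, so it suffices to put positive mass on each member of a countable dense set of bets bounded by $\eta$. The assumption still holds if an arbitrarily large fraction of agents, short of all, have no bet. For rates we use a quantitative version.

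\begin{asm}\label{a2}
$\Theta$ is finite, and there are $\eta\in(0,1]$ and $\kappa>0$ such that $\PP(h_n\in E,\ c_n=0)\ge\kappa\,\mathrm{vol}(E)$ for every Borel set $E\subseteq[-\eta,\eta]^\Theta$.
\end{asm}

\section{Relays, Plans, and Option Values}

\subsection{How Evidence Is Relayed}

We begin with an informal picture. Suppose that, in the BHW environment, society is deep in a cascade on $A$.

\noindent\textbf{\textit{Step 1:}} No answer can change the next agent's action. But she may have a signal $B$ and a long-odds bet on $B$ that she is just short of accepting. She then wants to know whether her friend also leans toward $B$. After a yes, she holds two signals' worth of evidence.

\noindent\textbf{\textit{Step 2:}} Her successor may have a signal $B$ and a bet at somewhat shorter odds. He cares about exactly this event, and after a yes he holds three signals' worth.

\noindent\textbf{\textit{Step 3:}} After enough such links, the evidence is strong enough to change an action.

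This is the relay that \cite{SSS} build by design. It is hard to follow forward in an arbitrary equilibrium, because we do not know which questions are asked. We will argue backward instead. Equilibrium says that no agent could improve her action using zero more signals. We show that if an agent gains little over her friend, and could gain little from $k$ more signals, then her friend could gain little from $k+1$ more signals.

\subsection{Plans and Option Values}

\begin{dfn}
The \textbf{plans} of length $0$ form the set $\cG_0=\{u_x\}_x$. The set $\cG_{k+1}$ of plans of length $k+1$ consists of the functions
\begin{equation}\label{eq:plan}
g(\theta)=\sum_{i=1}^rF_\theta(S_i)\,g_i(\theta),
\end{equation}
where $S_1,\dots,S_r$ is a finite partition of $S$ and $g_1,\dots,g_r\in\cG_k$. The \textbf{option value} of a bounded function $g$ to agent $n$ is
\[
D_n(g)=\E\Big[\big(\E[g(\theta)-u_{X_n}(\theta)\mid I_n]\big)^+\Big].
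\]
\end{dfn}

A plan is the state-by-state payoff of a rule that looks at finitely many fresh signals and then acts. The number $D_n(g)$ is what agent $n$ would gain from the option to trade her action for $g$. Expressions such as $\E W_{f_n}$ and $\E D_{f_n}(g)$ average these numbers over the random index. Define the \emph{gain} $G_n=W_n-\E W_{f_n}$.

\begin{lem}\label{lem:basic}
The supremum of $\E g(\theta)$ over all plans is $V^*$. In every equilibrium:
\begin{itemize}
\item[(i)] $W_n\le V^*$;
\item[(ii)] for $n\ge1$, $\E[u_{X_n}(\theta)-u_{X_{f_n}}(\theta)\mid I_n]$ is nonnegative and has mean $G_n$;
\item[(iii)] $D_n(u_x)=0$ for all $x$, and $\E g(\theta)-W_n\le D_n(g)\le1$ for all $g:\Theta\to[-1,1]$.
\end{itemize}
\end{lem}

\begin{proof}
Take increasing finite partitions that generate the $\sigma$-algebra of $S$. Let $\mathcal F_k$ record the cells of the $k$th partition that contain $s_1,\dots,s_k$. The state-by-state payoff of an optimal $\mathcal F_k$-measurable action lies in $\cG_k$. Its mean tends to $V^*$ by martingale convergence.

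Part (i) holds because $X_n$ is a function of the signals, types and network, and the last two are independent of the state and signals. Since payoffs are additive, $X_n$ maximizes $\E[u_x(\theta)\mid I_n]$. This gives $D_n(u_x)=0$, and also the sign in (ii), because agent $n$ knows $X_{f_n}$. The mean in (ii) follows from the independence of $f_n$. The bounds in (iii) are immediate.
\end{proof}

\subsection{Conditions for Asymptotic Learning}

Fix an equilibrium, an agent $n$ with chain $(N_j)$, and an integer $L\ge1$. Define the total option value along the chain by
\[
\cD(g)=\sum_{j=0}^{L-1}\E\big[D_{N_j}(g);\,N_j\ge1\big].
\]
The next lemma reduces learning to the statement that $\cD(g)=o(L)$ for every plan $g$.

\begin{lem}\label{lem:chain}
We have $\sum_{j\ge0}\E[G_{N_j};N_j\ge1]\le1$. Moreover, for every $g:\Theta\to[-1,1]$,
\begin{equation}\label{eq:reduce}
\E g(\theta)-W_n\le \cD(g)/L+\PP(d_n<L).
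\end{equation}
\end{lem}

\begin{proof}
For $b\ge1$, the event $\{N_j=b\}$ depends only on the friends of agents later than $b$. Hence
\begin{equation}\label{eq:markov}
\text{given }N_j=b,\ \text{the index }N_{j+1}\text{ has the law of }f_b.
\end{equation}
It follows that $\E W_{N_j}-\E W_{N_{j+1}}=\E[G_{N_j};N_j\ge1]\ge0$. The first claim follows by telescoping, and we also get $\E W_{N_j}\le W_n$. By Lemma~\ref{lem:basic}(iii), the $j$th term of $\cD(g)$ is at least
\[
\E\big[\E g(\theta)-W_{N_j};\,N_j\ge1\big]\ge\E g(\theta)-\E W_{N_j}-\PP(N_j=0)\ge\E g(\theta)-W_n-\PP(d_n<L).\qedhere
\]
\end{proof}

\section{Selfish Questions -- Asymptotic Learning in Every Equilibrium}

We now state the main result.

\begin{thm}\label{thm:main}
Fix any environment and a type law that satisfies Assumption~\ref{a1}. For every $\gamma>0$ there is $C<\infty$ such that, for every network, every equilibrium, and all $n,L\ge1$,
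\begin{equation}\label{eq:main}
V^*-W_n\le\gamma+C/L+\PP(d_n<L).
\end{equation}
In particular, every equilibrium on every expanding network achieves asymptotic learning.
\end{thm}

We first prove the inequality that links an agent to her friend, and then sum it along the chain.

\medskip
\noindent\textbf{The relay inequality.} Let $g$ be given by \eqref{eq:plan}, for arbitrary functions $g_1,\dots,g_r:\Theta\to[-1,1]$. Put $\lambda=\eta/2$ and
\[
\varphi_{i,x}=\lambda(g_i-u_x).
\]
Accepting the bet $\varphi_{i,x}$ amounts to trading action $x$ for $g_i$ on a small scale. Fix tolerances $\delta\ge0$ and $\tau\in[0,1]$. Only $\tau=0$ is needed for Theorem~\ref{thm:main}. Let $e_{i,x}(t,\theta)$ be the distance from $h(t,\theta)$ to the interval $[\varphi_{i,x}(\theta),\varphi_{i,x}(\theta)+\lambda\tau]$, which lies in $[-\eta,\eta]$. Define
\[
T_{i,x}=\{t:\ \|e_{i,x}(t,\cdot)\|\le\delta,\ c(t)\le\delta\}.
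\]

\begin{lem}\label{lem:relay}
Suppose that $\rho(T_{i,x})\ge\varepsilon>0$ for all $i,x$. Then in every equilibrium, for every $n\ge1$,
\[
\E D_{f_n}(g)\le\frac1\varepsilon\Big[\Big(1+\frac1\lambda\Big)G_n+\sum_{i=1}^rD_n(g_i+\tau)\Big]+\frac{(2rm+1)\delta}{\lambda}.
\]
\end{lem}

\begin{proof}
We suppress the argument $\theta$. Let $\iota$ be the index of the cell that contains $s_n$, and write $X=X_{f_n}$. Define
\[
\omega=\frac{\one\{t_n\in T_{\iota,X}\}}{\rho(T_{\iota,X})},\qquad e=e_{\iota,X}(t_n,\theta).
\]
The weight $\omega$ is a function of $J_n$ with $0\le\omega\le1/\varepsilon$. Because $t_n$ is independent of $(\theta,s_n,f_n,I_{f_n})$,
\begin{equation}\label{eq:weight}
\E[\omega\mid\theta,s_n,f_n,I_{f_n}]=1,\qquad\E[\omega c_n]\le\delta,\qquad
\E[\omega e]\le\sum_{i,x}\frac{\E[e_{i,x}(t_n,\theta);\,t_n\in T_{i,x}]}{\rho(T_{i,x})}\le rm\delta.
\end{equation}

Consider the following deviation. Agent $n$ asks her friend $b=f_n$, ``Would you trade your action for $g$?'' The answer is $R=\one\{\E[g-u_{X_b}\mid I_b]>0\}$. She copies the friend's action, and accepts her own bet if and only if $R=1$. Her payoff is $\Pi'=u_X+Rh_n-c_n$. She could use this deviation on any set of values of $J_n$, so $\E[\Pi'\mid J_n]\le\E[\Pi_n\mid J_n]$. Multiplying by $\omega$ and dropping the cost in $\Pi_n$ gives
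\begin{equation}\label{eq:rp}
\E[\omega Rh_n]-\delta\le\E[\omega(u_{X_n}-u_X)]+\E[\omega Y_nh_n].
\end{equation}

For the left side, use $h_n\ge\varphi_{\iota,X}-e$ and \eqref{eq:weight}. Given $\theta$, the signal $s_n$ is independent of $(R,X)$, so by \eqref{eq:plan} we may replace $g_\iota$ by $g$. Thus
\[
\E[\omega Rh_n]+rm\delta\ge\lambda\E[R(g_\iota-u_X)]=\lambda\E[R(g-u_X)]=\lambda\,\E D_{f_n}(g).
\]

For the right side, note that $\omega$, $\iota$ and $Y_n$ are functions of $I_n$. Conditioning on $I_n$ and using Lemma~\ref{lem:basic}(ii) gives $\E[\omega(u_{X_n}-u_X)]\le G_n/\varepsilon$. Also,
\[
h_n\le\lambda(g_\iota+\tau-u_{X_n})+\lambda(u_{X_n}-u_X)+e.
\]
Multiply by $\omega Y_n\in[0,1/\varepsilon]$ and condition the first two terms on $I_n$. This gives
\[
\E[\omega Y_nh_n]\le\frac\lambda\varepsilon\sum_{i=1}^rD_n(g_i+\tau)+\frac\lambda\varepsilon G_n+rm\delta.
\]
Substitute these three bounds into \eqref{eq:rp} and divide by $\lambda$.
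\end{proof}

\subsection{Asymptotic Learning Is Achieved (Proof of Theorem~\ref{thm:main})}

\noindent\textbf{Summing along the chain.} Since $0\le D_b(g)\le1$ for every agent $b$,
\[
\cD(g)\le1+\sum_{j=0}^{L-1}\E\big[D_{N_{j+1}}(g);\,N_j\ge1\big].
\]
By \eqref{eq:markov}, Lemma~\ref{lem:relay} applies to each term conditionally on $N_j$. The gains sum to at most $1$ by Lemma~\ref{lem:chain}. Using $\varepsilon\le1$ and $\lambda\le1/2$, we obtain
\begin{equation}\label{eq:rec}
\cD(g)\le\frac1\varepsilon\Big[\frac2\lambda+\sum_{i=1}^r\cD(g_i+\tau)\Big]+\frac{(2rm+1)\delta}{\lambda}\,L.
\end{equation}

\noindent\textbf{Induction on the length of the plan.} We claim that for every plan $g$ and every $\gamma>0$ there is $C(g,\gamma)$ such that
\[
\cD(g)\le\gamma L+C(g,\gamma)
\]
for all networks, equilibria, $n$ and $L$. For $g\in\cG_0$ we have $\cD(g)=0$. Let $g\in\cG_{k+1}$ be as in \eqref{eq:plan}. Take $\tau=0$ and $\delta=\gamma\lambda/(4rm+2)$. By Assumption~\ref{a1}, $\varepsilon=\min_{i,x}\rho(T_{i,x})$ is positive, and it does not depend on the network or the equilibrium. Apply the induction hypothesis to each $g_i$ with $\gamma'=\gamma\varepsilon/(2r)$. Then \eqref{eq:rec} gives the claim with $C(g,\gamma)=\varepsilon^{-1}\big[2/\lambda+\sum_iC(g_i,\gamma')\big]$.

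Now choose a plan with $\E g(\theta)\ge V^*-\gamma/2$. By \eqref{eq:reduce}, the bound \eqref{eq:main} holds with $C=C(g,\gamma/2)$.

\medskip
\noindent\textbf{Expanding networks have long chains.} By \eqref{eq:markov}, for all $K,K'\ge0$,
\[
\PP(N_{j+1}\le K)\le\PP(N_j\le K')+\sup_{b>K'}\PP(f_b\le K).
\]
In an expanding network the last term vanishes as $K'\to\infty$. By induction on $j$, each $N_j$ tends to infinity in probability as $n\to\infty$. Hence $\PP(d_n<L)=\PP(N_{L-1}=0)\to0$. In \eqref{eq:main}, let $n\to\infty$, then $L\to\infty$, then $\gamma\to0$. \qed

\subsection{Which Networks Learn, and How Fast}

The network condition cannot be improved. Part (b) below also answers, for agents with one friend each, the question in \cite{SSS} of which predecessors must be open to questioning.

\begin{cor}\label{cor:net}
Let Assumption~\ref{a1} hold.
\begin{itemize}
\item[(a)] Suppose that $f_n=\max(\cB_n\cup\{0\})$ and that $V_k<V^*$ for all $k$. If the network has expanding observations, every equilibrium learns. Otherwise none does.
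\item[(b)] Suppose that the history is public and friends are deterministic. If $\sup_nd_n=\infty$, every equilibrium learns. If the signals also identify the state, then almost surely only finitely many agents take a suboptimal action. If $\sup_nd_n<\infty$, no equilibrium learns in the BHW environment.
\end{itemize}
\end{cor}

Learning is slow, because a relay needs several consecutive agents with suitable bets. The next theorem gives the exact order in the worst case.

\begin{thm}\label{thm:speed}
\begin{itemize}
\item[(a)] Under Assumption~\ref{a2}, there are $C,c>0$ such that for every network, every equilibrium, and all $n,L\ge1$,
\[
V^*-W_n\le Ce^{-c\sqrt{\log L}}+\PP(d_n<L).
\]
\item[(b)] Consider the BHW environment on the telephone-game network, with free questions. Let the bet be uniform on $[-\eta,\eta]^2$ with probability $\nu>0$ and zero otherwise, where $\nu$ is small enough in terms of $p$. In every equilibrium in which agents ask only when they strictly benefit,
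\[
\PP(X_n\ne\theta)=e^{-\Theta(\sqrt{\log n})}.
\]
\end{itemize}
\end{thm}

The proofs are in Appendices~\ref{app:net} and~\ref{app:speed}.

\section{Question Guidebooks without Side Bets}

We now return to the setting of \cite{SSS}: the telephone-game network, with no bets and no costs. We allow a general environment and questions with $M$ possible answers. A feasible and incentive compatible guidebook in the sense of \cite{SSS}, together with optimal actions, is an equilibrium of this game.

\begin{thm}\label{thm:zero}
Consider the telephone-game network with $h_n=0$, $c_n=0$ and $m\ge2$ actions.
\begin{itemize}
\item[(a)] If $M\ge m+1$, then every environment has a deterministic, incentive compatible guidebook that achieves asymptotic learning.
\item[(b)] If $2\le M\le m$, then there is an environment in which no equilibrium learns. It has $M+1$ states, and its signal laws are distinct and mutually absolutely continuous.
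\end{itemize}
\end{thm}

With $m$ answers, an agent can find out the best action given everything she and her friend know. One more answer can carry a relay at no loss to her, which gives (a). In (b), unlikely alternative states give her a tiny but strict reason to spend all her answers on her own decision. This happens whenever her signal favors the true state over the herd, so evidence for the truth is never passed along. Side bets remove the obstacle because their size stays fixed while these tiny gains vanish. The proof is in Appendix~\ref{app:zero}.

\section{Conclusion}

Permanent herding does not survive the combination of one yes/no question per agent and arbitrarily small, diverse private stakes. Under that combination, learning depends only on whether the network is expanding, whatever the signals and payoffs. We have kept the assumptions that answers are truthful, that agents share the payoff of the observed action, and that neighborhoods are independent. It remains open how far these can be relaxed, and which families of bets smaller than those in Assumption~\ref{a1} still guarantee learning.

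\appendix
\section{Appendix: Proofs and Calculations}

\subsection{Proof of Corollary~\ref{cor:net}}\label{app:net}

We use two claims. The first is a form of the overturning principle of \cite{SS}. The second uses the induction familiar from the Erd\H{o}s--Rado sunflower lemma.

\begin{clm}\label{clm:as}
Suppose that the history is public and the signals identify the state. In an equilibrium that learns, almost surely only finitely many actions are suboptimal for $\theta$.
\end{clm}

\begin{proof}
Let $v_{n,x}=\E[u_x(\theta)\mid X_1,\dots,X_n]$, and let $v_x$ be its almost sure limit. Agent $n$ knows $X_1,\dots,X_n$, so $X_n$ maximizes $v_{n,x}$. Hence $X_n$ maximizes $v_x$ for all large $n$, and
\[
\E\max_xv_x=\lim_n W_n=\E\max_xu_x(\theta).
\]
Thus any selection from the maximizers of $v$, made as a function of $v$, is almost surely optimal for $\theta$. Applying this for each $x$ to a selection that favors $x$ shows that all maximizers are.
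\end{proof}

\begin{clm}\label{clm:local}
In the BHW environment, let $E$ be an intersection of countably many events, each depending on at most $d$ signals. If $\PP_A(E)>0$, then $\PP_B(E)>0$.
\end{clm}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$, discard the events that always hold. Each remaining event fails with $\PP_A$-probability at least $(1-p)^d$. Take a maximal subfamily whose sets of signals are pairwise disjoint. Its members are independent, so $\PP_A(E)>0$ forces it to be finite. Let $U$ be the finite set of signals it involves. Fix values on $U$ under which $E$ has positive conditional $\PP_A$-probability. By maximality, every event now depends on at most $d-1$ other signals. The fixed values have positive $\PP_B$-probability, so induction completes the proof.
\end{proof}

\noindent\textbf{Part (a).} Sufficiency is Theorem~\ref{thm:main}. If the network is not expanding, there are $K$ and $\zeta>0$ with $\PP(f_n\le K)\ge\zeta$ for infinitely many $n$. On that event, the only signals on which $X_n$ depends are $s_1,\dots,s_K,s_n$. Hence $W_n\le\zeta V_{K+1}+(1-\zeta)V^*<V^*$ for these $n$. This is the argument of \cite{ADLO}.

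\noindent\textbf{Part (b).} With a public history, $W_n$ is nondecreasing. If depths are unbounded, apply \eqref{eq:main} with $L=d_n$ along a subsequence to get $W_n\to V^*$. Then apply Claim~\ref{clm:as}.

Now let $d_n\le d$ for all $n$ in the BHW environment, and suppose that an equilibrium learns. By Claim~\ref{clm:as}, in state $A$ the actions are eventually all $A$. There are countably many such sequences, so one of them, $\mathbf x$, has positive $\PP_A$-probability. Condition on all the types, whose law is the same in both states. Let $E_n$ be the event that agent $n$ would choose $x_n$ if she and everyone on her chain were shown the history prescribed by $\mathbf x$. This event depends on at most $d$ signals, and the action sequence equals $\mathbf x$ exactly on $\bigcap_nE_n$. By Claim~\ref{clm:local}, $\mathbf x$ has positive probability in state $B$. This contradicts Claim~\ref{clm:as}. \qed

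\subsection{Proof of Theorem~\ref{thm:speed}}\label{app:speed}

\noindent\textbf{Part (a).} Fix a finite partition $S_1,\dots,S_r$ on which any two different laws $F_\theta$ differ. The infinite signal sequence reveals $F_\theta$ and nothing more about $\theta$. By Hoeffding's inequality, the cell frequencies of $k$ signals identify $F_\theta$ except with probability $e^{-\Omega(k)}$. So for $\gamma\le1/2$ there is a plan $g^*$ of length $k=O(\log(1/\gamma))$, $k\ge1$, that uses only this partition and has $\E g^*(\theta)\ge V^*-\gamma$.

Take $\delta=0$ and $\tau=\gamma/k$. For $j\le k$, let $Z_j$ be the maximum of $\cD(g-j\tau)$ over plans $g$ of length $j$ that use only this partition. Then $Z_0=0$. For $j\ge1$, apply \eqref{eq:rec} to
\[
g-j\tau=\sum_iF_\theta(S_i)(g_i-j\tau).
\]
The functions $g_i-j\tau$ take values in $[-1,1]$. Each $T_{i,x}$ contains all types with zero cost whose bet lies in a certain cube of side $\lambda\tau$ inside $[-\eta,\eta]^\Theta$. So we may take $\varepsilon=\kappa(\lambda\tau)^{|\Theta|}$, and $Z_j\le(2/\lambda+rZ_{j-1})/\varepsilon$. Therefore
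\[
Z_k\le\Big(\frac{2/\lambda+r}{\varepsilon}\Big)^k\le\exp\big(C'\log^2(1/\gamma)\big),
\]
where $C'$ depends only on the environment, $\eta$ and $\kappa$. Applying \eqref{eq:reduce} to $g^*-\gamma$ gives
\[
V^*-W_n\le2\gamma+L^{-1}\exp\big(C'\log^2(1/\gamma)\big)+\PP(d_n<L).
\]
For large $L$, choose $\log(1/\gamma)=\sqrt{(\log L)/(2C')}$. Bounded values of $L$ are absorbed into $C$.

\medskip
\noindent\textbf{Part (b).} The upper bound is part (a) with $L=d_n=n$. For the lower bound, put $q=1-p$ and $\ell=p/q$. Let
\[
H_n=\{X_1=\dots=X_n=A\},\qquad\alpha_n=\PP_A(H_n),\qquad\beta_n=\PP_B(H_n).
\]
The error probability is at least $\beta_n/2$, so $\beta_n\to0$. It suffices to show $\beta_n\ge e^{-O(\sqrt{\log n})}$.

Let $O_n$ be the odds of $B$ against $A$ given $I_n$, and let $\Lambda_n$ be the odds given $(J_n,I_{n-1})$. Then $\Lambda_n=\ell^{\pm1}O_{n-1}$ and $O_n=\E_A[\Lambda_n\mid I_n]$. On $H_{n-1}$ we have $O_{n-1}\le1$, so an agent with signal $A$ plays $A$. Hence $\beta_n\ge q\beta_{n-1}$. An agent who plays $B$ has $O_n\ge1$, so
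\begin{equation}\label{eq:leave}
\beta_{n-1}-\beta_n\ge\alpha_{n-1}-\alpha_n.
\end{equation}
Thus $\alpha_n\ge\alpha_1-\beta_1=p-q$. After $H_{n-1}$, the odds of agent $n$ before she asks are therefore at most $C_1\beta_{n-1}$, where $C_1=\ell/(p-q)$. From now on indices are large enough that $C_1\beta_{n-1}<1$.

Let $\xi=3+1/\log\ell$ and define
\[
\psi(x)=x^\xi\exp\Big(-\frac{\log^2x}{2\log\ell}\Big),\qquad\Psi_n=\E_A[\psi(O_n);H_n].
\]
On $(0,\ell]$ the quantity $y=x\psi'(x)/\psi(x)$ is at least $\xi-1$, and $x^2\psi''(x)/\psi(x)=y(y-1)-1/\log\ell>0$. So $\psi$ is increasing and convex there. Direct substitution gives $\ell x\,\psi(\ell x)=\ell^{\xi+1/2}\psi(x)$. We require $\nu\le\frac q2\ell^{-\xi-1/2}$.

Suppose that $H_n$ occurs and $O_n>C_1\beta_{n-1}$. Then agent $n$ asked a question, and the other answer would have given odds below $1$. Both answers thus lead to action $A$. Since asking strictly benefits her, they lead to different decisions on the bet, and $h_n(A)+\Lambda_nh_n(B)$ can take either sign. An optimal question separates the two signs. Hence $h_n\ne0$, and the answer with the higher odds occurs only when $|h_n(A)|\le\Lambda_n|h_n(B)|$. The bet is independent of $\Lambda_n$ and $H_{n-1}$, so these two conditions have conditional probability at most $\nu\Lambda_n$. Jensen's inequality now gives
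\begin{equation}\label{eq:psi}
\Psi_n\le\psi(C_1\beta_{n-1})+\nu\,\E_A[\Lambda_n\psi(\Lambda_n);H_{n-1}]\le\psi(C_1\beta_{n-1})+\tfrac q2\Psi_{n-1}.
\end{equation}
Divide by $\beta_n\ge q\beta_{n-1}$. Since $\psi(x)=o(x)$ as $x\to0$, we get $\Psi_n/\beta_n\to0$. Also, by \eqref{eq:leave} and Markov's inequality,
\[
\beta_{n-1}-\beta_n\le\E_A[2\Lambda_n-1;H_{n-1}\setminus H_n]\le2\ell\,\PP_A\big(H_{n-1},\,O_{n-1}>\tfrac1{2\ell}\big)\le C_2\Psi_{n-1},
\]
where $C_2=2\ell/\psi(1/(2\ell))$.

For large $N<n$, summing \eqref{eq:psi} gives $\sum_{j=N}^{n-1}\Psi_j\le2\Psi_N+2n\psi(C_1\beta_N)$. Therefore
\[
\beta_N-\beta_n\le\beta_N/4+2C_2n\,\psi(C_1\beta_N).
\]
Let $N$ be the last index with $\beta_N\ge2\beta_n$. It tends to infinity with $n$, and
\[
n\ge\frac{\beta_N}{8C_2\psi(C_1\beta_N)}\ge\exp\big(c\log^2(1/\beta_N)\big)
\]
for a constant $c>0$. Finally, $\beta_n>\beta_{N+1}/2\ge q\beta_N/2\ge e^{-O(\sqrt{\log n})}$. \qed

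\subsection{Proof of Theorem~\ref{thm:zero}}\label{app:zero}

Write $P_n=(J_n,I_{n-1})$ for the \emph{pooled} information of agent $n$ and her friend.

\medskip
\noindent\textbf{Part (a).} Order the actions, and let $X_n$ be the first action that is optimal given $P_n$. The guidebook assigns to agent $n$ an action $x^{(n)}$ and a plan $g^{(n)}$, chosen below. She asks for $X_n$ and, in case $X_n=x^{(n)}$, also whether $\E[g^{(n)}-u_{X_n}\mid P_n]>0$. This question has $m+1$ possible answers. She then plays $X_n$. No question could give her more, so the guidebook is incentive compatible. Put
\[
\bar D_{n,x}(g)=\E\big[(\E[g-u_x\mid P_n])^+;\,X_n=x\big].
\]
These numbers are determined by the assignments of agents before $n$. The extra answer ensures $D_n(g^{(n)})\ge\bar D_{n,x^{(n)}}(g^{(n)})$.

Let $g$ be a plan as in \eqref{eq:plan}. Let $R=\one\{\E[g-u_{X_{n-1}}\mid I_{n-1}]>0\}$, and let $\iota$ index the cell of $s_n$. Conditioning on $P_n$ gives
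\[
D_{n-1}(g)=\E[R(g_\iota-u_{X_n})]+\E[R(u_{X_n}-u_{X_{n-1}})]\le\sum_{i,x}\bar D_{n,x}(g_i)+G_n.
\]
If $(x^{(n)},g^{(n)})$ is a pair $(x,g_i)$ with the largest term, then
\[
D_{n-1}(g)\le rm\,D_n(g^{(n)})+G_n.
\]
Start from a plan $g\in\cG_k$, $k\ge1$, at agent $b$. Make this choice successively for agents $b+1,\dots,b+k$, each time decomposing the plan just chosen. The last plan lies in $\cG_0$ and has option value zero. Hence
\[
\E g(\theta)-W_b\le D_b(g)\le C_g\,(W_{b+k}-W_b),
\]
with $C_g$ independent of $b$. Take a sequence of plans whose means tend to $V^*$, and devote infinitely many disjoint blocks of agents to each. Since $W_n$ is nondecreasing and bounded, $W_{b+k}-W_b\to0$. So $\lim W_n\ge\E g(\theta)$ for every plan in the sequence.

\medskip
\noindent\textbf{Part (b): the environment.} The states are $0,1,\dots,M$. Each nonzero state has prior odds $\pi=1/(16M)$ against state $0$. The actions are $0,\dots,M-1$. Action $x$ pays $1$ in state $x$, action $1$ also pays $1$ in state $M$, and all other payoffs are $0$. If $m>M$, add actions that always pay $0$. These are never chosen.

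In state $0$, the signal is an \emph{alarm} with probability $3/7$. Otherwise it is a pair $(i,z)$, where $i$ is uniform on $\{1,\dots,M-1\}$ and $8z-1$ is an independent standard exponential. For $\theta\ne0$, the density $dF_\theta/dF_0$ is
\[
L_\theta(\text{alarm})=2,\qquad L_\theta(i,z)=\begin{cases}z&\text{if }\theta=i,\\1/4&\text{otherwise.}\end{cases}
\]
Since $\E_0z=1/4$ and $2\cdot\frac37+\frac14\cdot\frac47=1$, these are probability densities. They are positive and distinct.

For an observer with posterior odds $O_\theta$ against state $0$, define the \emph{score} of action $i\ge1$ as $O_i+\one\{i=1\}O_M$, and that of action $0$ as $1$. Optimal actions are those with the highest score. The pooled odds of agent $n$ are her friend's odds times $L_\theta(s_n)$. Her own odds are their $\PP_0$-conditional expectations given $I_n$. With $M$ answers she can ask for the best action given $P_n$. So, in any equilibrium, $X_n$ is almost surely optimal given $P_n$.

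Fix an equilibrium. Let $H_n=\{X_1=\dots=X_n=0\}$ and $\Delta_n=H_{n-1}\setminus H_n$. We show that $\PP_M(\bigcap_nH_n)\ge1/2$, which rules out learning.

\noindent\textbf{\textit{Step 1: the herd rarely ends in state $0$.}} An agent who does not play $0$ has $\sum_{\theta\ne0}O_\theta\ge1$. Hence $\PP_0(E)\le\pi\sum_{\theta\ne0}\PP_\theta(E)$ for every $I_n$-measurable $E\subseteq\Delta_n$. Taking $E=\Delta_n$ and summing gives
\begin{equation}\label{eq:rare}
\sum_n\PP_0(\Delta_n)\le M\pi.
\end{equation}
Restricting $E$ to an alarm and an arbitrary set of types gives $\PP_0(\Delta_n\mid s_n=\text{alarm},t_n)\le2M\pi$. Therefore, almost surely,
\begin{equation}\label{eq:half}
\PP_0(H_n\mid s_n=\text{alarm},\,t_n)\ge1-3M\pi\ge1/2.
\end{equation}

\noindent\textbf{\textit{Step 2: a member of the herd may be close to any alternative.}} Fix $n\ge1$ and $i\in\{1,\dots,M-1\}$. We claim that, with positive probability, $H_n$ occurs, agent $n$ scores $i$ above $1/2$, and she scores every other nonzero action at most $1/4$.

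Let $O_\theta$ be the odds of agent $n-1$. On $H_{n-1}$ all her scores are at most $1$, and $O_i\ge\pi8^{-n}$. If $s_n=(i,z)$, the pooled score of every action other than $0$ and $i$ is at most $1/4$. The pooled score of $i$ is $zO_i+a$, where $a=\one\{i=1\}O_M/4$. Let $z^*\in[1,\infty)$ be the essential supremum of $(1-a)/O_i$ on $H_{n-1}$. For $z\in(z^*/2,z^*)$, we have $zO_i+a>1/2$ almost surely on $H_{n-1}$, and $zO_i+a<1$ with positive probability. In the latter case agent $n$ plays $0$. She knows $s_n$ and $H_{n-1}$, so her own scores obey the bounds $1/2$ and $1/4$ as well. This proves the claim.

\noindent\textbf{\textit{Step 3: an alarm erases the relay.}} Suppose that agent $n\ge2$ receives an alarm after $H_{n-1}$. This doubles her friend's scores of the nonzero actions. By Step 2, each of the actions $1,\dots,M-1$ is uniquely optimal given $P_n$ with positive probability. So for almost every $t_n$, each of them is assigned to some answer, and at most one answer leads to action $0$. On $H_n\cap\{s_n=\text{alarm}\}$, the information $I_n$ is thus almost surely a function of $t_n$ alone. The same holds trivially for $n=1$.

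\noindent\textbf{\textit{Step 4: the herd rarely ends in state $M$.}} Let $\Delta_{k,n}$ be the part of $\Delta_n$ on which the last alarm before time $n$ occurred at time $k$, with $k=0$ if there was none. For $k\ge1$, Step 3 shows that, up to a null set,
\[
\Delta_{k,n}=H_k\cap\{s_k=\text{alarm}\}\cap E,
\]
where $E$ depends only on $t_k$ and $(s_j,t_j)_{k<j\le n}$, and allows no alarm strictly between $k$ and $n$. On $E$, the likelihood ratio of $s_k,\dots,s_n$ for state $M$ against state $0$ is at most $4$. Using \eqref{eq:half} and the independence of later signals and types,
\[
\PP_M(\Delta_{k,n})\le\PP_M(s_k=\text{alarm},E)\le4\,\PP_0(s_k=\text{alarm},E)\le8\,\PP_0(\Delta_{k,n}).
\]
For $k=0$, we directly have $\PP_M(\Delta_{0,n})\le2\,\PP_0(\Delta_{0,n})$. Summing and using \eqref{eq:rare} gives $\sum_n\PP_M(\Delta_n)\le8M\pi=1/2$. \qed

\section{Appendix: Discussions}

\subsection{Existence of equilibria}\label{app:exist}

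Fix the strategies of the agents before $n$. For each decision $(x,y)$, let
\[
v_{x,y}=\E[u_x(\theta)+yh_n(\theta)\mid J_n,I_{f_n}].
\]
Any question followed by one of two decisions $(x,y)$ and $(x',y')$ yields at most $\E[\max(v_{x,y},v_{x',y'})\mid J_n]-c_n$. Asking whether $v_{x,y}>v_{x',y'}$ attains this. Together with the option not to ask, this leaves finitely many candidates. So a measurable best response exists, and it can break ties in favor of not asking. Induction on $n$ gives an equilibrium.

\subsection{Costs must sometimes be small}

Consider the BHW environment with a public history, $|h_n|\le\eta$ and $c_n\ge c_0>0$. If the public belief is close enough to $0$ or $1$, even perfect information is worth less than $c_0$. The next agent then asks nothing and follows the herd, so the public belief never moves again. It is never exactly $0$ or $1$ after finitely many actions. Learning would require it to converge to $0$ or $1$, so no equilibrium learns.

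\subsection{Other rules of conversation}

The proof of Lemma~\ref{lem:relay} uses the availability of one deviation, and nothing about the question actually asked. Theorem~\ref{thm:main} and Theorem~\ref{thm:speed}(a) therefore hold for every equilibrium when agents may also ask longer questions, or consult other predecessors, at nonnegative costs. They also hold for every equilibrium when the only permitted questions are of the form ``Would you trade your action for $g$?''

\section{Appendix: Related Work}\label{app:related}

The closest work is \cite{SSS}, from which we take the model of private questions and the idea of relaying evidence through agents who do not act on it. Accumulating rare evidence in a bounded memory goes back to Cover \cite{Cover}. Cao, Han and Hirshleifer \cite{CHH} study a different kind of conversation, in which past payoffs are communicated, and find that wrong cascades can persist.

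Comparing an agent's welfare with that of a neighbor she could imitate is the improvement principle of \cite{BF,ADLO}, developed for general environments in \cite{KLLR}. That principle shows that, in the long run, one more signal is of little value for the action, which is consistent with a cascade. Lemma~\ref{lem:relay} is the new step. It extends the conclusion from one signal to any finite number, and so removes all conditions on the environment. For the conditions that govern learning with many states and no communication, see also \cite{AMF,Chen}. Step 4 of Appendix~\ref{app:zero} uses the standard device of comparing the probabilities of leaving a herd in two states, as in \cite{DOT,Chen}.

Testing a prediction against small private payoff shocks follows Harsanyi \cite{Harsanyi}. The taste shocks in \cite{GPR,LS} differ from our bets in that they move the observed action, and in \cite{GPR} they must be large enough to compete with the common payoff. Bobkova and Mass \cite{BM} let agents divide their attention between common and idiosyncratic components of payoffs. The requirement that information be sometimes cheap appears in \cite{MFP,Ali}, where agents buy fresh evidence about the state. Song \cite{Song} lets agents pay to observe past actions. In our model they pay for one bit of what a predecessor already knows.

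\end{document}
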